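\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Projection pursuit in proportional dimension\\ for non-Gaussian data}
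\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the empirical distributions of all $k$-dimensional projections of $N$ i.i.d.\ samples of an isotropic vector $a\in\R^n$, where $k$ is fixed and $n$ is comparable to $N$. We assume only that $\E|a^\top Ba-\tr B|=o(n)$ uniformly in $\|B\|\le1$. We prove that the optimal value of every Lipschitz projection index is asymptotically equal to its value for Gaussian data shifted by a linear image of $a$, where the linear map is optimized before the sample is drawn. Thus the law of $a$ matters only through its $k$-dimensional marginals. The assumption is necessary if the conclusion is required on all subspaces of proportional dimension. The theorem covers independent coordinates with finite variance and all isotropic log-concave vectors. It determines the correction to Gaussian universality for these nonconvex problems, and it needs neither the central limit theorem at the optimizer assumed in \cite{MS} nor the convexity assumed in \cite{YLTL,ZLTL}.
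\end{abstract}

\tableofcontents

\section{Introduction}

Low-dimensional projections are a basic tool for exploring multivariate data. Given points $a_1,\dots,a_N\in\R^n$, projection pursuit \cite{FT} searches for a $k$-dimensional subspace on which their empirical distribution optimizes a chosen index. Optimizations of the same form occur in independent component analysis, in perceptron models, and in the study of random embeddings of $\ell_2^n$ into $\ell_1^N$. To interpret the result of such a search, one has to know which empirical distributions can appear, and which of their features come from the population.

Diaconis and Freedman \cite{DF} showed under mild conditions that \emph{most} projections are nearly Gaussian. An optimized projection, however, is exceptional. When $n$ is comparable to $N$, even Gaussian data have projections that are far from Gaussian. For Gaussian data, the set of attainable distributions was studied by Bickel, Kur and Nadler \cite{BKN} and by Montanari and Zhou \cite{MZ1}. Its algorithmically accessible part was studied in \cite{MZ2,HSS}. Variational formulas for the related spherical perceptron with Gaussian patterns were recently obtained in \cite{OA,CM}.

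Much less is known for other populations. Universality theorems for random optimization problems were proved in \cite{OT} for independent coordinates, and in \cite{HL} for strongly convex problems with random features. Montanari and Saeed \cite{MS} removed convexity. Their theorem applies to sub-Gaussian data, provided the optimization can be restricted to a symmetric convex set of directions in which the population is asymptotically Gaussian. This proviso cannot be dropped: their Example 2 shows that optimization over the whole sphere is not universal for random signs. Chen and Sen \cite{CS} found the same failure for $\ell_2\to\ell_p$ norms with $p<2$. Beyond universality, convex problems were treated in \cite{YLTL,ZLTL}, and the Hopfield model with sign patterns has recently been solved (see the account in \cite{CS}). To our knowledge, it has remained open what replaces the Gaussian answer for a general nonconvex index, even for independent coordinates.

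We answer this question. Let $a_\mu$ be i.i.d.\ copies of a vector $a$ with $\E aa^\top=I$, and suppose that
\begin{equation}\label{Q}
q_n:=\frac1n\sup_{B=B^\top,\ \|B\|\le1}\E\,|a^\top Ba-\tr B|\longrightarrow0 .
\end{equation}
In its simplest form, our result says that for every Lipschitz function $\ell$,
\begin{equation}\label{simple}
\min_{|x|=1}\frac1N\sum_{\mu}\ell(\ip{a_\mu}{x})
=\inf_{|v|\le1}\E\min_{|x|=1}\frac1N\sum_\mu\ell\Big(\ip{a_\mu}{v}+\sqrt{1-|v|^2}\,\ip{g_\mu}{x}\Big)+o(1)
\end{equation}
in $L^1$, where the $g_\mu$ are independent standard Gaussian vectors. The infimum over $v$ is outside the expectation. So the non-Gaussian part of the optimum comes from a deterministic direction, and all adaptation to the sample takes place in a Gaussian model. This form of answer agrees with the one found for convex problems in \cite{YLTL}. Theorem \ref{main} gives the general statement, with $k$-dimensional projections, labels and nonlinear indices. Theorem \ref{nec} shows that \eqref{Q} is sharp. It is the same condition that Yaskov \cite{Y2} showed to be necessary and sufficient for the Marchenko--Pastur law on all subspaces.

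We now describe the proof. For independent coordinates, one can split a direction into its few large coordinates and a flat remainder, as in \cite{OT,SS}. A general population has no preferred basis, so we need a substitute for sparsity. We use the vectors
\[
s(w)=\E\big[(a-\ii w)e^{\ii\ip aw}\big],
\]
which vanish for a Gaussian population by Stein's identity. The main new step is Theorem \ref{width}: under \eqref{Q}, the set $\{s(w):|w|\le R\}$ has Gaussian width $o(\sqrt n)$. This is a low-complexity property in the spirit of \cite{El}. An energy increment argument, as in the weak regularity lemma \cite{FK}, then splits every direction into two parts. The first lies in a set of entropy $o(n)$, and concentration allows us to treat it as deterministic. The second acts as a Gaussian direction, and we handle it by Lindeberg replacement, using the polynomial approximation method of \cite{MS}. Finally, rotation invariance shows that the constraints introduced by the splitting cost nothing in the Gaussian model.

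The main results are stated in Section \ref{sec2}. Section \ref{sec3} lists the tools, and Section \ref{sec4} derives Theorem \ref{main} from them. The width estimate and the splitting are proved in Section \ref{sec5}, and the comparison in Section \ref{sec6}. Section \ref{sec7} contains the remaining proofs.

\medskip\noindent{\bf Conventions.} Limits are taken as $n\to\infty$, with $N=N(n)$. We write $|\cdot|$ for the Euclidean norm of a real or complex vector, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. The pairing $\ip uv=\sum_ju_jv_j$ is bilinear. The columns of matrices $X,M,U$ are denoted by $x_i,m_i,u_i$. The letter $g$ denotes a standard Gaussian vector independent of the data. Constants $C$ may depend on the fixed parameters $\tau,k,\cZ$ below, and on the test function $f$ once it has been fixed. All $o(1)$ terms are uniform in the index being optimized and in the matrix $M$.

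\section{Definitions and Main Result}\label{sec2}

\subsection{The data and their projections}

Fix $k\ge1$ and a finite set $\cZ\subset\R$. For each $n$, let $(z,a)$ be a random element of $\cZ\times\R^n$. The label $z$ may depend on $a$ in any way. The unlabelled case is $|\cZ|=1$. Let $(z_\mu,a_\mu)$, $1\le\mu\le N$, be independent copies of $(z,a)$, and let $A$ be the $N\times n$ matrix with rows $a_\mu^\top$.

\begin{assumption}\label{ass}
We have $\E aa^\top=I$, condition \eqref{Q} holds, and $d_N:=n/N$ satisfies $\tau\le d_N\le\tau^{-1}$ for a constant $\tau>0$.
\end{assumption}

\begin{remark}\label{examples}
It is enough to check \eqref{Q} in probability for $0\preceq B\preceq I$. Indeed, $S=a^\top Ba/n$ is then nonnegative with $\E S\le1$, and $\E|S-\E S|=2\E(\E S-S)_+$. For independent centered coordinates, \eqref{Q} is equivalent to Lindeberg's condition \cite[Proposition 2.1]{Y1}. In particular, it holds for i.i.d.\ coordinates with a fixed law of mean zero and variance one. It holds for all centered isotropic log-concave vectors, by the thin-shell theorem \cite{Kl} applied to their projections. It also holds for the random tensor model of \cite{BVZ}.
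\end{remark}

Let $\cP$ be the space of probability measures on $\cZ\times\R^k\subset\R^{1+k}$ with finite first moment, equipped with the Wasserstein distance $W_1$. A \emph{projection index} is a $1$-Lipschitz function $\Phi:\cP\to\R$. Examples are $\Phi(\nu)=\int\ell\,\dd\nu$ for a $1$-Lipschitz $\ell$, and the $W_1$ or bounded Lipschitz distance from $\nu$ to a target law. For an $N\times k$ matrix $Y$ with rows $y_\mu^\top$, put
\[
L(Y):=\frac1N\sum_{\mu=1}^N\delta_{(z_\mu,y_\mu)} .
\]
Let $\cV:=\{X\in\R^{n\times k}:X^\top X=I\}$. The quantity to be determined is
\[
\cE(\Phi):=\min_{X\in\cV}\Phi(L(AX)).
\]

\subsection{The shifted Gaussian model}

Let $G$ be an $N\times n$ matrix with independent standard Gaussian rows $g_\mu^\top$, independent of the data. Define
\[
\cB:=\{M\in\R^{n\times k}:\|M\|\le1\},\qquad \Lambda_M:=(I-M^\top M)^{1/2}.
\]
For deterministic $M\in\cB$, set
\[
\cE^G(\Phi,M):=\E\min_{X\in\cV}\Phi\big(L(AM+GX\Lambda_M)\big).
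\]
Since $M^\top M$ is the second moment matrix of $M^\top a$, this number depends on the population only through the law of $(z,M^\top a)$. In the unlabelled case, $\cE^G(\Phi,0)$ is the expected optimum for Gaussian data.

\subsection{Main result}

\begin{theorem}\label{main}
Under Assumption \ref{ass},
\begin{equation}\label{maineq}
\lim_{n\to\infty}\ \sup_\Phi\ \E\,\Big|\cE(\Phi)-\inf_{M\in\cB}\cE^G(\Phi,M)\Big|=0,
\end{equation}
where the supremum is over all projection indices.
\end{theorem}

Suppose that $O$ is an $n'\times n$ matrix with orthonormal rows, and that $n'$ is comparable to $n$. If $a$ satisfies \eqref{Q}, then so does $Oa$, and Theorem \ref{main} applies to it. The converse is also true.

\begin{theorem}\label{nec}
Suppose that $\E aa^\top=I$ and that \eqref{Q} fails. Along a subsequence, there are $n'\times n$ matrices $O$ with orthonormal rows and sample sizes $N$, with $n'$ and $N$ comparable to $n$, for which \eqref{maineq} fails for the vector $Oa$. The failure occurs with $k=1$, no labels, and one fixed index.
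\end{theorem}

\begin{remark}
Theorem \ref{main} reduces the problem to a Gaussian one, and we do not evaluate that problem in general. For $k=1$ and a linear index, $\cE^G(\Phi,M)$ is the ground state energy of a spherical perceptron with Gaussian patterns and a random activation function. Such models are studied in \cite[Section 7.3]{CM}. Our proofs do not use that work.
\end{remark}

\subsection{Applications}

Call $\nu\in\cP$ \emph{attainable} if $\min_{X\in\cV}W_1(L(AX),\nu)\to0$ in probability. Taking $\Phi=W_1(\cdot,\nu)$ in Theorem \ref{main} gives the following characterization.

\begin{corollary}\label{att}
Under Assumption \ref{ass}, a law $\nu$ is attainable if and only if there are deterministic $M=M_n\in\cB$ such that
\[
\E\min_{X\in\cV}W_1\big(L(AM+GX\Lambda_M),\nu\big)\longrightarrow0 .
\]
In the unlabelled case, every law that is attainable for Gaussian data is attainable for $a$.
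\end{corollary}

The same holds with the bounded Lipschitz distance, which corresponds to the notion of feasibility in \cite{MZ1}. Hence the existence results of \cite{BKN,MZ1} for unlabelled Gaussian data extend to every population satisfying Assumption \ref{ass}. Similarly, take $k=1$, $M=0$ and $\ell(t)=\pm|t|$. Then, up to errors $o(N)$, the minimum of $\|Ax\|_1$ on the sphere is at most its Gaussian value, and the maximum is at least its Gaussian value. So none of these populations embeds $\ell_2^n$ into $\ell_1^N$ better than the Gaussian one.

For i.i.d.\ coordinates, an arbitrarily slowly growing number of columns accounts for all non-Gaussian effects.

\begin{corollary}\label{iid}
Suppose there are no labels, $\tau\le d_N\le\tau^{-1}$, and the entries of $A$ are i.i.d.\ with a fixed law of mean zero and variance one. Let $m=m_n\le n$ tend to infinity. Then \eqref{maineq} remains true when the infimum is restricted to matrices $M$ that vanish outside their first $m$ rows.
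\end{corollary}

Our last application is a case in which the formula can be evaluated and the answer is not Gaussian. The constant $1/\sqrt2$ below is Szarek's optimal constant in the Khintchine inequality \cite{Sz}.

\begin{corollary}\label{szarek}
There is an absolute constant $d_0>0$ with the following property. If $A$ has independent uniform $\pm1$ entries and $\tau\le d_N\le d_0$, then
\[
\frac1N\min_{|x|=1}\|Ax\|_1\longrightarrow\frac1{\sqrt2}\qquad\text{in }L^1 .
\]
\end{corollary}

\section{Basic notations and tools}\label{sec3}

\subsection{Notations}

The coordinates of $a$ are orthonormal in $L^2$. Hence Bessel's inequality gives, for any complex random variable $h$,
\begin{equation}\label{bessel}
|\E[ha]|\le(\E|h|^2)^{1/2}.
\end{equation}
We also use symmetrization and contraction \cite[Theorem 4.12]{LT}, in the following one-sided form. Let $(\phi_\mu,a_\mu)$ be independent pairs, where each $\phi_\mu$ is a $1$-Lipschitz function with $\phi_\mu(0)=0$. Let $\e_\mu$ be independent uniform signs. For every bounded set $W\subset\R^n$,
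\begin{equation}\label{contr}
\E\sup_{w\in W}\sum_\mu\big[\phi_\mu(\ip{a_\mu}w)-\E\phi_\mu(\ip{a_\mu}w)\big]\le2\,\E\sup_{w\in W}\Big\langle\sum_\mu\e_\mu a_\mu,w\Big\rangle .
\end{equation}
Put $\kappa(A):=N^{-1}\max_{|x|\le1}\|Ax\|_1$. By \eqref{contr},
\begin{equation}\label{kappa}
\E\kappa(A)\le1+2\sqrt{d_N},\qquad\text{and}\qquad \frac1N\sum_\mu|D^\top a_\mu|\le k\,\kappa(A)\|D\|\quad\text{for all }D\in\R^{n\times k}.
\end{equation}
The same bounds hold for $G$.

For $\zeta\in\cZ$ and $w\in\R^n$, define
\[
\varphi_\zeta(w):=\E\big[\mathbf 1_{z=\zeta}\,e^{\ii\ip aw}\big],\qquad
s_\zeta(w):=\E\big[\mathbf 1_{z=\zeta}\,(a-\ii w)e^{\ii\ip aw}\big].
\]
By \eqref{bessel}, $|s_\zeta(w)|\le1+|w|$. Let $K_R$ be the closed convex hull of the vectors $\pm\operatorname{Re}s_\zeta(w)$ and $\pm\operatorname{Im}s_\zeta(w)$, over $\zeta\in\cZ$ and $|w|\le R$. It is compact and symmetric, and it defines the seminorm
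\[
\|u\|_R:=\max_{s\in K_R}\ip us .
\]
For $M\in\R^{n\times k}$ and $\delta>0$, let
\[
\cU_{R,\delta}(M):=\big\{U\in\R^{n\times k}:\ |u_i|\le1,\ \|u_i\|_R\le\delta,\ |\ip{u_i}{m_j}|\le\delta\ \text{ for all }i,j\big\}.
\]

Finally, let $f:\cZ\times\R^k\to\R^J$ be a fixed bounded Lipschitz function, and let $\Psi:\R^J\to\R$ be $1$-Lipschitz with $\Psi(0)=0$. We write
\begin{equation}\label{H}
H(Y):=\Psi\Big(\frac1N\sum_\mu f(z_\mu,y_\mu)\Big).
\end{equation}
Then $|H|\le C$, and changing one pair $(z_\mu,y_\mu)$ changes $H$ by at most $C/N$. Moreover,
\begin{equation}\label{Hlip}
|H(Y)-H(Y')|\le\frac CN\sum_\mu|y_\mu-y'_\mu| .
\end{equation}

\subsection{Main tools}

Assumption \ref{ass} is in force in the next four statements. The first says that $K_R$ is small.

\begin{theorem}[Small Gaussian width]\label{width}
For every fixed $R>0$, we have $\E\|g\|_R=o(\sqrt n)$.
\end{theorem}

Sudakov's inequality \cite[Theorem 3.18]{LT} bounds the logarithm of the $\delta$-covering number of a set by $C\delta^{-2}$ times the square of its Gaussian width. Therefore, for fixed $R,\lambda,\delta>0$,
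\begin{equation}\label{cover}
\lambda K_R\ \text{ can be covered by $e^{o(n)}$ Euclidean balls of radius $\delta$.}
\end{equation}

\begin{lemma}[Splitting]\label{split}
Let $R>0$, $\delta\in(0,1)$ and $\lambda_0=2^{\lceil k/\delta^2\rceil}$. Every $X\in\cV$ can be written as $X=M+U$, where $m_i\in\lambda_0K_R$ and $|m_i|\le1$ for all $i$, and $U\in\cU_{R,\delta}(M)$.
\end{lemma}

\begin{theorem}[Comparison]\label{comp}
Fix $f$ and $\e>0$. There are $R,\delta_0>0$ such that the following holds for all large $n$, uniformly in $\Psi$. If $M$ is deterministic with $|m_i|\le1$, and $\cU\subset\cU_{R,\delta_0}(M)$ is a nonempty deterministic set, then
\[
\Big|\E\inf_{U\in\cU}H(AM+AU)-\E\inf_{U\in\cU}H(AM+GU)\Big|\le\e .
\]
\end{theorem}

\begin{lemma}[Uniform integrability]\label{tail}
Let $T_A(b):=\sup_{X\in\cB}N^{-1}\sum_\mu(|X^\top a_\mu|-b)_+$. Then
\[
\lim_{b\to\infty}\limsup_{n\to\infty}\E\,T_A(b)=0 .
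\]
\end{lemma}

The standard Gaussian vector satisfies \eqref{Q}, so Lemma \ref{tail} also applies to $G$.

\section{Proof of Theorem \ref{main}}\label{sec4}

We first prove the theorem for indices of the form \eqref{H}. Define
\[
h(M):=\E\min_{X\in\cV}H(AM+GX\Lambda_M),\qquad h_*:=\inf_{M\in\cB}h(M).
\]

\begin{proposition}\label{finite}
For fixed $f$, we have $\E|\min_{X\in\cV}H(AX)-h_*|\to0$ uniformly in $\Psi$.
\end{proposition}

\begin{proof}
By the bounded differences inequality, $\min_XH(AX)$ is within $CN^{-1/2}$ of its mean in $L^1$. So it suffices to compare this mean with $h_*$. Fix $\e>0$, take $R,\delta_0$ from Theorem \ref{comp}, and fix a small $\delta\le\delta_0/2$.

\medskip\noindent\emph{Lower bound.} For each $X\in\cV$, choose a splitting $X=M(X)+U(X)$ as in Lemma \ref{split}. By \eqref{cover}, there is a subset $\cM$ of $\{M(X):X\in\cV\}$, with $\log|\cM|=o(n)$, such that every $M(X)$ is within $\delta$ of some element of $\cM$ in each column. For $M\in\cM$, let
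\[
\cU(M):=\{U(X):X\in\cV,\ |m_i(X)-m_i|\le\delta\text{ for all }i\},\qquad
\xi_M:=\inf_{U\in\cU(M)}H(AM+AU).
\]
The set $\cU(M)$ is nonempty, deterministic, and contained in $\cU_{R,2\delta}(M)$. By \eqref{kappa} and \eqref{Hlip},
\[
\min_{X\in\cV}H(AX)\ge\min_{M\in\cM}\xi_M-C\delta\,\kappa(A).
\]
Each $\xi_M$ is a function of $N$ independent pairs, with differences bounded by $C/N$. Hence $\xi_M-\E\xi_M$ is sub-Gaussian with variance proxy $C/N$, and
\[
\E\max_{M\in\cM}|\xi_M-\E\xi_M|\le C\sqrt{\log(2|\cM|)/N}=o(1).
\]
Together with Theorem \ref{comp}, this gives
\begin{equation}\label{low}
\E\min_{X\in\cV}H(AX)\ge\min_{M\in\cM}\E\inf_{U\in\cU(M)}H(AM+GU)-\e-C\delta-o(1).
\end{equation}

It remains to restore the normalization. Let $M\in\cM$ and $U\in\cU(M)$. Expanding $X^\top X=I$ gives $\|M^\top M+U^\top U-I\|\le C\delta$. Thus $M':=M/\max\{1,\|M\|\}$ lies in $\cB$ and satisfies
\[
\|M'-M\|\le C\delta,\qquad\|U^\top U-\Lambda_{M'}^2\|\le C\delta .
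\]
By polar decomposition, $U=X'(U^\top U)^{1/2}$ for some $X'\in\cV$. Since $\|P^{1/2}-Q^{1/2}\|\le\|P-Q\|^{1/2}$ for nonnegative definite matrices, we get $\|U-X'\Lambda_{M'}\|\le C\sqrt\delta$. By \eqref{kappa} and \eqref{Hlip}, the expectation on the right side of \eqref{low} is at least $h(M')-C\sqrt\delta$. Therefore
\[
\E\min_{X\in\cV}H(AX)\ge h_*-\e-C\sqrt\delta-o(1).
\]

\noindent\emph{Upper bound.} Fix $M\in\cB$, and put
\[
\cU:=\{X\Lambda_M:X\in\cV\}\cap\cU_{R,\delta}(M).
\]
Let $O$ be an independent Haar orthogonal $n\times n$ matrix. For any fixed $X\in\cV$, each column $u$ of $OX\Lambda_M$ is uniform on a sphere of radius at most $1$. By Theorem \ref{width},
\[
\E\|u\|_R\le\frac{\E\|g\|_R}{\E|g|}=o(1),\qquad\E\ip u{m_j}^2\le\frac1n .
\]
So $OX\Lambda_M\in\cU$ with probability $1-o(1)$, uniformly in $X$ and $M$. In particular, $\cU$ is nonempty for large $n$.

Condition on the data and on $G$, and apply this to a minimizer $X$ of $H(AM+GX\Lambda_M)$. Since $(GO^\top)(OX)=GX$ and $|H|\le C$,
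\[
\E_O\inf_{U\in\cU}H(AM+GO^\top U)\le\min_{X\in\cV}H(AM+GX\Lambda_M)+o(1).
\]
The matrix $GO^\top$ is again standard Gaussian and independent of the data. Taking expectations and using Theorem \ref{comp}, we obtain
\[
\E\inf_{U\in\cU}H(AM+AU)\le h(M)+\e+o(1).
\]
For $U\in\cU$, we have $\|(M+U)^\top(M+U)-I\|\le C\delta$. So $M+U$ is within $C\delta$ of its polar factor, which lies in $\cV$. By \eqref{kappa} and \eqref{Hlip},
\[
\E\min_{X\in\cV}H(AX)\le h(M)+\e+C\delta+o(1).
\]
Take the infimum over $M$. In both bounds, let $n\to\infty$, then $\delta\to0$, and then $\e\to0$.
\end{proof}

We now pass to a general index $\Phi$. Fix $b,\e>0$. Let $D=\cZ\times\{t\in\R^k:|t|\le b\}$, and let $\Pi$ be the nearest point map from $\cZ\times\R^k$ onto $D$. By the Arzel\`a--Ascoli theorem, there are $1$-Lipschitz functions $f_1,\dots,f_J$ on $D$ that approximate every $1$-Lipschitz function on $D$ within $\e$, up to an additive constant. Set $f=(f_1,\dots,f_J)\circ\Pi$, and write $\nu(f)=\int f\,\dd\nu$. By Kantorovich duality,
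\[
W_1(\nu,\nu')\le2\e+|\nu(f)-\nu'(f)|\qquad\text{for $\nu,\nu'$ supported on $D$.}
\]
Define
\[
\Psi(p):=\inf\big\{\Phi(\nu)+|p-\nu(f)|:\ \nu\text{ supported on }D\big\}.
\]
This function is finite and $1$-Lipschitz. Subtracting a constant from $\Phi$, we may assume $\Psi(0)=0$. For $\nu$ supported on $D$, we have $\Phi(\nu)-2\e\le\Psi(\nu(f))\le\Phi(\nu)$. Applying this to the image of $L(Y)$ under $\Pi$ gives, for every $Y$,
\[
|\Phi(L(Y))-H(Y)|\le2\e+\frac1N\sum_\mu(|y_\mu|-b)_+ .
\]
The last term is at most $T_A(b)$ for $Y=AX$. It is at most $T_A(b/2)+T_G(b/2)$ for $Y=AM+GX\Lambda_M$. Since $f$ does not depend on $\Phi$, Proposition \ref{finite} shows that the upper limit of the supremum in \eqref{maineq} is at most
\[
4\e+\limsup_{n\to\infty}\E\big[T_A(b)+T_A(b/2)+T_G(b/2)\big].
\]
By Lemma \ref{tail}, this tends to zero as $b\to\infty$ and $\e\to0$. \qed

\section{Proof of Theorem \ref{width} and Lemma \ref{split}}\label{sec5}

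\subsection{Stability under noise}

Fix $\zeta\in\cZ$, and abbreviate $\chi=\mathbf 1_{z=\zeta}$ and $s=s_\zeta$. The key observation is that $s(w)$ can be recovered from a noisy version of $w$, even when the noise is much longer than $w$.

\begin{lemma}\label{noise}
Fix $R,\sigma>0$, and let $t=\sqrt{\sigma/n}$. Then
\[
\sup_{|w|\le R}\E\,\big|e^{\sigma/2}s(w+tg)-s(w)\big|^2\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We first bound the variance. Since $a$ has second moments, $s$ is continuously differentiable. Its Jacobian is
\[
Ds(w)=\ii\Delta(w)+wF(w)^\top,\qquad
\Delta(w):=\E\big[\chi(aa^\top-I)e^{\ii\ip aw}\big],\qquad F(w):=\E\big[\chi ae^{\ii\ip aw}\big].
\]
By \eqref{bessel}, $|F(w)|\le1$. Let $B$ be the real or imaginary part of $\Delta(w)$. It is a deterministic symmetric matrix, and $\|B\|\le2$ by isotropy. Using it as the test matrix in \eqref{Q}, we get
\[
\|B\|_F^2\le|\tr(B\Delta(w))|\le\E|a^\top Ba-\tr B|\le2nq_n .
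\]
Hence $\|Ds(w)\|_F^2\le8nq_n+2|w|^2$ for all $w\in\R^n$. For $|w|\le R$, the Gaussian Poincar\'e inequality gives
\begin{equation}\label{var}
\E|s(w+tg)-\E s(w+tg)|^2\le t^2\,\E\|Ds(w+tg)\|_F^2\le8\sigma q_n+\frac{2\sigma(R^2+\sigma)}n .
\end{equation}

Next we compute the mean. For fixed $a$, we have $\E_g e^{\ii t\ip ag}=e^{-t^2|a|^2/2}$ and $\E_g[ge^{\ii t\ip ag}]=\ii ta\,e^{-t^2|a|^2/2}$. Therefore
\[
\E s(w+tg)=\E\Big[\chi\big((1+t^2)a-\ii w\big)e^{\ii\ip aw}e^{-t^2|a|^2/2}\Big].
\]
For $x,y\ge0$ we have $|e^{-x}-e^{-y}|^2\le|x-y|$. So \eqref{Q} with $B=I$ yields
\[
\E\big|e^{-t^2|a|^2/2}-e^{-\sigma/2}\big|^2\le\sigma q_n/2 .
\]
By \eqref{bessel},
\begin{equation}\label{mean}
\big|\E s(w+tg)-e^{-\sigma/2}s(w)\big|\le\frac\sigma n+(1+R)\sqrt{\sigma q_n/2}.
\end{equation}
The right sides of \eqref{var} and \eqref{mean} tend to zero, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{width}}

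We use a Gaussian shift argument, as in the proof of the dual Sudakov inequality \cite[Section 3.3]{LT}. Fix $\e,\sigma>0$, and let $t=\sqrt{\sigma/n}$. Let $s(w_1),\dots,s(w_P)$ be a maximal $\e$-separated subset of $\{s(w):|w|\le R\}$, with $|w_j|\le R$. The sets
\[
E_j:=\{y\in\R^n:\ |e^{\sigma/2}s(y)-s(w_j)|<\e/2\}
\]
are disjoint. Let $\gamma_w$ be the law of $w+tg$. By Lemma \ref{noise}, for large $n$ we have $\gamma_{w_j}(E_j)\ge1/2$ for all $j$. By the Cauchy--Schwarz inequality,
\[
\frac14\le\gamma_0(E_j)\int\Big(\frac{\dd\gamma_{w_j}}{\dd\gamma_0}\Big)^2\dd\gamma_0=\gamma_0(E_j)\,e^{|w_j|^2/t^2}\le\gamma_0(E_j)\,e^{R^2n/\sigma}.
\]
Summing over $j$ gives $P\le4e^{R^2n/\sigma}$. A maximal separated set is a net, and $|s(w_j)|\le1+R$. Hence
\[
\E\sup_{|w|\le R}|\ip g{s(w)}|\le\e\sqrt n+C(1+R)\sqrt{\log(2P)}
\le\Big(\e+\frac{CR(1+R)}{\sqrt\sigma}+o(1)\Big)\sqrt n .
\]
Since $\e$ and $\sigma$ are arbitrary, the left side is $o(\sqrt n)$. Finally,
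\[
\|g\|_R\le\sum_{\zeta\in\cZ}\sup_{|w|\le R}|\ip g{s_\zeta(w)}|,
\]
and $\cZ$ is finite. \qed

\subsection{Proof of Lemma \ref{split}}

For $\lambda\ge1$, let $m_i$ be the point of $\lambda K_R$ nearest to $x_i$. Put $u_i=x_i-m_i$ and $t_i=\ip{u_i}{m_i}$. The nearest point property says that $\ip{u_i}y\le t_i$ for all $y\in\lambda K_R$. Since $K_R$ is symmetric, it follows that
\begin{equation}\label{proj}
\lambda\|u_i\|_R=t_i\ge0,\qquad|\ip{u_i}{m_j}|\le t_i\quad\text{for all }j .
\end{equation}
The identity $1=|m_i|^2+|u_i|^2+2t_i$ then gives $|m_i|\le1$, $|u_i|\le1$ and $t_i\le1/2$.

Let $\theta(\lambda):=\sum_i\dist(x_i,\lambda K_R)^2\in[0,k]$. The point $(1+t_i)m_i$ lies in $2\lambda K_R$, so
\[
\theta(2\lambda)\le\sum_i|u_i-t_im_i|^2=\sum_i\big(|u_i|^2-2t_i^2+t_i^2|m_i|^2\big)\le\theta(\lambda)-\sum_it_i^2 .
\]
Hence $\sum_it_i^2\le\delta^2$ for at least one of the values $\lambda=2^j$ with $0\le j<\lceil k/\delta^2\rceil$. For this value, $m_i\in\lambda_0K_R$, and \eqref{proj} shows that $U\in\cU_{R,\delta}(M)$. \qed

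\section{Proof of Theorem \ref{comp}: Lindeberg comparison}\label{sec6}

\subsection{Comparison for one row}

\begin{lemma}\label{clt}
If $|u|+|v|\le R$, then for every $\zeta\in\cZ$,
\[
\big|\varphi_\zeta(v+u)-e^{-|u|^2/2}\varphi_\zeta(v)\big|\le2\|u\|_R+|\ip uv| .
\]
\end{lemma}

\begin{proof}
We have $\nabla\varphi_\zeta(w)=\ii s_\zeta(w)-w\varphi_\zeta(w)$. Therefore
\[
\frac{\dd}{\dd t}\Big[e^{-(1-t^2)|u|^2/2}\varphi_\zeta(v+tu)\Big]
=e^{-(1-t^2)|u|^2/2}\Big[\ii\ip u{s_\zeta(v+tu)}-\ip uv\,\varphi_\zeta(v+tu)\Big].
\]
Integrate over $t\in[0,1]$.
\end{proof}

\begin{lemma}\label{row}
Fix $l\ge1$ and $\eta>0$. There are $R,\delta_0>0$, independent of $n$, with the following property. If $|m_i|\le1$ for all $i$, and $U_1,\dots,U_l\in\cU_{R,\delta_0}(M)$, then the laws of
\[
\big(z,(M^\top a+U_j^\top a)_{j\le l}\big)\qquad\text{and}\qquad\big(z,(M^\top a+U_j^\top g)_{j\le l}\big)
\]
are within $\eta$ of each other in the bounded Lipschitz distance.
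\end{lemma}

\begin{proof}
Both laws lie in the set of measures on $\cZ\times\R^{kl}$ under which each of the last $kl$ coordinates has second moment at most $4$. This set is weakly compact. Its elements are determined by the transforms $\int\mathbf 1_{z=\zeta}\,e^{\ii\ip\theta t}$, which are weakly continuous. By a subsequence argument, there are $T,\delta'>0$ such that two elements are within $\eta$ whenever their transforms differ by at most $\delta'$ for all $\zeta$ and all $\|\theta\|_1\le T$.

For such a $\theta=(\theta_1,\dots,\theta_l)$, put $v=M\sum_j\theta_j$ and $u=\sum_jU_j\theta_j$. The two transforms are $\varphi_\zeta(v+u)$ and $e^{-|u|^2/2}\varphi_\zeta(v)$. We have
\[
|u|,|v|\le T,\qquad\|u\|_R\le T\delta_0,\qquad|\ip uv|\le T^2\delta_0 .
\]
Take $R=2T$ and $\delta_0=\delta'/(2T+T^2)$, and apply Lemma \ref{clt}.
\end{proof}

\subsection{Replacement of the rows}

Fix a small $\eta>0$. We make three approximations, each of which changes the two expectations in Theorem \ref{comp} by at most $C\eta$.

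First, we replace $\cU$ by an $\eta$-net $\cU'\subset\cU$ of cardinality at most $(C/\eta)^{nk}$. The error is controlled by \eqref{kappa} and \eqref{Hlip}. Second, we mollify $\Psi$, so that it remains $1$-Lipschitz and satisfies $\|\nabla^2\Psi\|\le C/\eta$. Third, we choose $\beta=\beta(\eta,k,\tau)$ with $\log|\cU'|\le\eta\beta N$, and we replace the minimum of $H$ over $\cU'$ by
\[
-\frac1{\beta N}\log\sum_{U\in\cU'}e^{-\beta NH}.
\]

For $0\le\mu\le N$, let $Y^\mu(U)$ be the matrix whose $\nu$-th row is $M^\top a_\nu+U^\top a_\nu$ for $\nu\le\mu$, and $M^\top a_\nu+U^\top g_\nu$ for $\nu>\mu$. Let
\[
Z_\mu:=\sum_{U\in\cU'}e^{-\beta NH(Y^\mu(U))}.
\]
We claim that, for suitable $R,\delta_0$ and all large $n$,
\begin{equation}\label{step}
|\E\log Z_\mu-\E\log Z_{\mu-1}|\le\beta\eta,\qquad1\le\mu\le N .
\end{equation}
Summing \eqref{step} over $\mu$ and dividing by $\beta N$ bounds the difference in Theorem \ref{comp} by $C\eta$. So it remains to prove the claim.

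The matrices $Y^\mu(U)$ and $Y^{\mu-1}(U)$ share all their rows $y_\nu(U)$ with $\nu\ne\mu$. Define
\[
p(U):=\frac1N\sum_{\nu\ne\mu}f(z_\nu,y_\nu(U)),\qquad c(U):=\nabla\Psi(p(U)),\qquad Z^\circ:=\sum_{U\in\cU'}e^{-\beta N\Psi(p(U))}.
\]
Let $\pi$ be the probability measure on $\cU'$ with weights $e^{-\beta N\Psi(p(U))}/Z^\circ$. All these objects are independent of $(z_\mu,a_\mu,g_\mu)$, and $|c(U)|\le1$. By Taylor's formula,
\[
\log Z_\mu=\log Z^\circ+\log S(a_\mu)+O\Big(\frac\beta{\eta N}\Big),\qquad
\log Z_{\mu-1}=\log Z^\circ+\log S(g_\mu)+O\Big(\frac\beta{\eta N}\Big),
\]
where
\[
S(y):=\int\exp\Big(-\beta\big\langle c(U),f(z_\mu,M^\top a_\mu+U^\top y)\big\rangle\Big)\,\pi(\dd U).
\]
The values of $S$ lie in the fixed interval $[e^{-\beta\|f\|_\infty},e^{\beta\|f\|_\infty}]$. Choose a polynomial $P$ that approximates the logarithm within $\beta\eta/8$ on this interval. For $1\le l\le\deg P$,
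\[
S(y)^l=\int\prod_{j=1}^l\exp\Big(-\beta\big\langle c(U_j),f(z_\mu,M^\top a_\mu+U_j^\top y)\big\rangle\Big)\,\pi(\dd U_1)\cdots\pi(\dd U_l).
\]
Condition on the other rows and fix $U_1,\dots,U_l$. The integrand is then a deterministic function of $(z_\mu,(M^\top a_\mu+U_j^\top y)_{j\le l})$. Its bounded Lipschitz norm is at most a constant depending only on $f,\beta,l$. By Lemma \ref{row}, we can therefore choose $R$ large and $\delta_0$ small, depending only on $f,\eta,\beta$, so that
\[
|\E P(S(a_\mu))-\E P(S(g_\mu))|\le\beta\eta/4 .
\]
The left side of \eqref{step} is thus at most $\beta\eta/2+O(\beta/(\eta N))$. This proves the claim, and with it Theorem \ref{comp}. \qed

\section{Proof of Lemma \ref{tail}, Theorem \ref{nec} and the corollaries}\label{sec7}

\begin{proof}[Proof of Lemma \ref{tail}]
Since $(|t|-b)_+\le\sum_i(|t_i|-b/k)_+$ for $t\in\R^k$, we may assume $k=1$. For $\rho\in(0,1)$, let
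\[
\Sigma:=\{\sigma\in[-1,1]^N:\|\sigma\|_1\le\rho N\},\qquad\Gamma:=\max_{\sigma\in\Sigma}|A^\top\sigma| .
\]
We first show that
\begin{equation}\label{Gamma}
\E\Gamma^2\le C(\sqrt\rho+q_n)N^2 .
\end{equation}
The diagonal part of $|A^\top\sigma|^2$ is at most $\rho Nn+\sum_\mu\big||a_\mu|^2-n\big|$, which has mean at most $(\rho+q_n)Nn$. The off-diagonal part is four times the average, over all subsets $I\subset\{1,\dots,N\}$, of
\begin{equation}\label{dec}
\sum_{\nu\notin I}\sigma_\nu\Big\langle a_\nu,\sum_{\mu\in I}\sigma_\mu a_\mu\Big\rangle .
\end{equation}
Fix $I$ and condition on $(a_\mu)_{\mu\in I}$. Let
\[
W:=\Big\{\sum_{\mu\in I}\sigma_\mu a_\mu:\sigma\in\Sigma\Big\},\qquad r:=\max_{w\in W}|w|\le N\kappa(A).
\]
If $r=0$, then \eqref{dec} vanishes. Otherwise put $h=r/\sqrt\rho$. Then \eqref{dec} is at most
\[
h\rho N+\sup_{w\in W}\sum_{\nu\notin I}(|\ip{a_\nu}w|-h)_+ ,
\]
and each summand has conditional mean at most $r^2/h$. Let $y=\sum_{\nu\notin I}\e_\nu a_\nu$. By \eqref{contr}, the expected supremum of \eqref{dec} over $\sigma\in\Sigma$ is at most
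\[
2\sqrt\rho\,N\,\E r+2\,\E\sup_{w\in W}\ip yw
\le2\sqrt\rho\,N^2\E\kappa(A)+2\sqrt{\rho N}\Big(\sum_{\mu\in I}\E\ip{a_\mu}y^2\Big)^{1/2}.
\]
Since $\E\ip{a_\mu}y^2\le Nn$, this is at most $C\sqrt\rho\,N^2$. This proves \eqref{Gamma}.

Now let $|x|\le1$, and let $j$ be the number of indices $\mu$ with $|\ip{a_\mu}x|>b$. If $j\ge1$, take $\sigma_\mu=\min\{1,\rho N/j\}\operatorname{sign}\ip{a_\mu}x$ on these indices, and $\sigma_\mu=0$ elsewhere. Then $\sigma\in\Sigma$. So the sum of $|\ip{a_\mu}x|$ over these indices is at most $\Gamma+j\Gamma/(\rho N)$. Consequently,
\[
T_A(b)\le\frac\Gamma N+\Big(\frac\Gamma{\rho N}-b\Big)_+\le\frac\Gamma N+\frac{\Gamma^2}{b\rho^2N^2}.
\]
Apply \eqref{Gamma}, and let $n\to\infty$, $b\to\infty$ and $\rho\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Pass to a subsequence on which $q_n\ge4c$, for some constant $c\in(0,1/2]$. A symmetric matrix of norm at most $1$ is a convex combination of differences of two orthogonal projections. So there is an orthogonal projection $P$ with
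\[
\E|a^\top Pa-\tr P|\ge2cn .
\]
The left side is at most $2\tr P$, so the rank $n'$ of $P$ is at least $cn$. Write $P=O^\top O$, and put $\tilde a=Oa$ and $S=|\tilde a|^2/n'$. Then $\E S=1$ and $c':=\E(S-1)_+\ge c$.

Let $p=\mathbb P(S>1)$ and $\omega=1-c\,\mathbf 1_{S>1}$. Since $p+c'=\E[S\mathbf 1_{S>1}]\le1$,
\[
(\E\omega)^2-\E[\omega^2S]=c^2p^2+2cc'-c^2(p+c')\ge c^2 .
\]
Hence $\E\omega-(\E[\omega^2S])^{1/2}\ge c^2/2$. Choose
\[
\sqrt d=8/c^2,\qquad N=\lceil n'/d\rceil,\qquad t=\sqrt d-2,\qquad\Phi(\nu)=\int|s-t|\,\nu(\dd s).
\]

The smallest singular value of the $N\times n'$ Gaussian matrix $G$ is $(\sqrt d-1+o(1))\sqrt N$ in probability \cite[Theorem II.13]{DS}. So with probability tending to one, the equation $Gx=(t,\dots,t)^\top$ has a solution with $|x|\le1$. Adding a vector from the kernel of $G$, we get a solution with $|x|=1$. Also, $\min_{|x|=1}\Phi(L(Gx))\le t+\|Ge_1\|_1/N$, which is bounded in $L^2$. Therefore
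\[
0\le\inf_M\cE^G(\Phi,M)\le\cE^G(\Phi,0)\longrightarrow0 .
\]

On the other hand, since $0\le\omega_\mu\le1$, every unit vector $x$ satisfies
\[
\frac1N\sum_\mu|\ip{\tilde a_\mu}x-t|\ge\frac tN\sum_\mu\omega_\mu-\Big|\frac1N\sum_\mu\omega_\mu\tilde a_\mu\Big| .
\]
By \eqref{bessel}, the last norm has second moment at most $d\,\E[\omega^2S]+1$. So for the data $\tilde a_\mu$,
\[
\E\,\cE(\Phi)\ge(\sqrt d-2)\E\omega-\sqrt d\,(\E[\omega^2S])^{1/2}-1\ge\frac{c^2\sqrt d}2-3=1 .
\]
Thus \eqref{maineq} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iid}]
Assumption \ref{ass} holds by Remark \ref{examples}. Let $M\in\cB$. Permuting its rows does not change $\cE^G(\Phi,M)$, so we may arrange them by decreasing length. Write $M=M_1+M_2$, where $M_1$ keeps the first $m$ rows. Then $M_1\in\cB$, and it suffices to prove that
\begin{equation}\label{restrict}
\cE^G(\Phi,M)\ge\cE^G(\Phi,M_1)-o(1).
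\end{equation}

The rows of $M_2$ have length at most $\sqrt{k/m}$. Let $D=(M_2^\top M_2)^{1/2}$. By the Lindeberg--Feller theorem and the boundedness of second moments, the $W_1$ distance between the law of $M_2^\top a$ and $\mathcal N(0,D^2)$ tends to zero, uniformly in $M$. The matrix $AM_2$ is independent of $(AM_1,G)$. Coupling row by row, we may therefore replace it by $G'D$ at a cost $o(1)$, where $G'$ is an independent $N\times k$ standard Gaussian matrix.

Put $\widetilde G=(G,G')$. Since $\Lambda_M^2+D^2=\Lambda_{M_1}^2$, every matrix $GX\Lambda_M+G'D$ has the form $\widetilde G\widetilde X\Lambda_{M_1}$, where $\widetilde X$ is an $(n+k)\times k$ matrix with orthonormal columns. Thus
\[
\cE^G(\Phi,M)\ge\E\min_{\widetilde X}\Phi\big(L(AM_1+\widetilde G\widetilde X\Lambda_{M_1})\big)-o(1).
\]
It remains to remove the $k$ extra columns. Let $O$ be an independent Haar orthogonal matrix of size $n+k$. Replace $\widetilde G$ by $\widetilde GO^\top$, and a minimizer $\widetilde X$ by $O\widetilde X$. The last $k$ rows of $O\widetilde X$ have expected squared Frobenius norm $k^2/(n+k)$. So $O\widetilde X$ is within expected distance $Cn^{-1/2}$ of a matrix with orthonormal columns whose last $k$ rows vanish. Since $\kappa(\widetilde GO^\top)=\kappa(\widetilde G)$, the bounds \eqref{kappa} give \eqref{restrict}.
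\end{proof}

\begin{proof}[Proof of Corollary \ref{szarek}]
We use the robust Khintchine inequality of De, Diakonikolas and Servedio \cite{DDS}. It provides an absolute constant $c_0>0$ such that, for every unit vector $w$ in any dimension at least two,
\[
\E\Big|\sum_jw_j\e_j\Big|\ge\frac1{\sqrt2}+c_0\dist\Big(w,\Big\{\frac{\pm e_i\pm e_j}{\sqrt2}:i\ne j\Big\}\Big).
\]
Let $|v|\le1$ and $r=\sqrt{1-|v|^2}$. Apply this inequality to the vector $w$ obtained by appending $p$ coordinates $r/\sqrt p$ to $v$. The distance on the right is at least $r\sqrt{1-2/p}$. Letting $p\to\infty$, we obtain, for a standard Gaussian variable $\gamma$ independent of $a$,
\[
\E|\ip av+r\gamma|\ge2^{-1/2}+c_0r .
\]
Take $k=1$ and $\Phi(\nu)=\int|t|\,\nu(\dd t)$. Apply \eqref{contr} to the vectors $g_\mu$, the sphere $W$ of radius $r$, and the functions $\phi_\mu(s)=|\ip{a_\mu}v|-|\ip{a_\mu}v+s|$. This gives
\[
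\cE^G(\Phi,v)\ge\E|\ip av+r\gamma|-2r\sqrt{d_N}\ge2^{-1/2}+\big(c_0-2\sqrt{d_N}\big)r .
\]
For $d_N\le d_0:=c_0^2/4$, the right side is at least $2^{-1/2}$. For $v=(e_1+e_2)/\sqrt2$ we have $r=0$ and $\cE^G(\Phi,v)=2^{-1/2}$. So the infimum in Theorem \ref{main} equals $2^{-1/2}$.
\end{proof}

\end{document}
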